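\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Essential normality over distinguished varieties]{Quotient modules over distinguished varieties in the polydisc are essentially normal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the polydisc version of the Arveson--Douglas conjecture for distinguished varieties, in every dimension and for ideals that need not be homogeneous or radical. We also find the optimal decay of the singular values of the commutators. In particular, over weighted Bergman spaces the commutators are of trace class. On the bidisc, we determine all polynomial ideals whose quotient modules are essentially normal.
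\end{abstract}
\maketitle

\section{Introduction}
\subsection{Quotient modules on the polydisc.}
Let $d\geq2,$ and denote by $\D^d$ the unit polydisc and by $\T^d$ the torus. For $\vec s=(s_1,\ldots,s_d)\in(0,\infty)^d,$ let $\cH=\cH_{\vec s}$ be the Hilbert space on $\D^d$ with reproducing kernel $\prod_j(1-z_j\overline{w_j})^{-s_j}.$ The norm of $f=\sum a_kz^k$ is given by
$$\|f\|^2=\sum_{k\in\mathbb{N}_0^d}\omega_{s_1}(k_1)\cdots\omega_{s_d}(k_d)|a_k|^2,\qquad \omega_s(n)=\frac{n!\,\Gamma(s)}{\Gamma(n+s)}\asymp(n+1)^{1-s}.$$
This is the Hardy space when all $s_j=1,$ and a weighted Bergman space when all $s_j>1.$ In general it is the Dirichlet-type space $\mathfrak{D}_{\vec\alpha}$ with $\alpha_j=1-s_j,$ under an equivalent norm.

Write $T_j$ for multiplication by $z_j.$ A \textit{submodule} is a closed subspace $M$ invariant under every $T_j.$ It is \textit{finitely generated} if it is the smallest submodule containing some finite set. An example is the closure $[\cI]$ of an ideal $\cI\subset\C[z_1,\ldots,z_d].$ The \textit{quotient module} $Q=M^\perp$ carries the commuting operators
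$$S_j=P_QT_j|_Q,\qquad S_j^*=T_j^*|_Q,$$
and is called \textit{essentially normal} if all the commutators $[S_i^*,S_j]$ are compact. For instance, Douglas and Misra \cite{DM} observed that in $H^2(\D^2)$ the quotient by $(z_1-z_2)^2$ is essentially normal, while the quotient by $z_1^2$ is not.

\subsection{The Arveson--Douglas conjecture on the polydisc.}
On the unit ball, Arveson \cite{Arveson} conjectured that quotients by homogeneous ideals are essentially normal. Douglas \cite{Douglas} added that the commutators should lie in the Schatten class $\mathcal{S}^\gamma$ as soon as $\gamma$ exceeds the dimension of the zero set $\cZ(\cI)\subset\C^d.$ On the polydisc, the example above shows that the zero set must be restricted. The natural class consists of the distinguished varieties of Agler and McCarthy \cite{AM}.

\begin{definition}\label{Distinguished}
An ideal $\cI$ is distinguished if every irreducible component of $\cZ(\cI)$ meets $\D^d,$ and the closure of $\cZ(\cI)\cap\D^d$ meets $\partial\D^d$ only in points of $\T^d.$
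\end{definition}

Such zero sets have dimension at most one. The problem below is known as the polydisc version of the Arveson--Douglas conjecture; see \cite{WZ1,GWZ}. We state it with the exponent that Douglas' refinement predicts for a curve.

\begin{itemize}
\item \textbf{Conjecture 1. }\textit{Let $\cI$ be a distinguished ideal, and let $\cH$ be the Hardy space or a weighted Bergman space on $\D^d.$ Then $[\cI]^\perp$ is essentially normal, and its commutators belong to $\mathcal{S}^\gamma$ for every $\gamma>1.$}
\end{itemize}

We prove a sharper statement. Let $\mu_n$ denote the $n$-th singular value.

\begin{theorem}\label{MainTheorem}
Let $\vec s\in(0,\infty)^d,$ and let $M$ be a finitely generated submodule of $\cH_{\vec s}$ that contains a distinguished ideal. Then on $Q=M^\perp$ we have, for all $i$ and all $j\neq i,$
$$\mu_n\big([S_i^*,S_i]\big)=O\big(n^{-\min(2,s_i)}\big),\qquad \mu_n\big([S_i^*,S_j]\big)=O\big(n^{-\min(1,s_i)-\min(1,s_j)}\big).$$
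The first exponent is optimal for every $\vec s,$ and the second is optimal whenever $s_i,s_j\geq1.$
\end{theorem}

Taking $M=[\cI],$ we obtain at once

\begin{corollary}
Conjecture 1 holds in every dimension. For the Hardy space the range $\gamma>1$ cannot be enlarged. For the weighted Bergman spaces all the commutators are of trace class.
\end{corollary}

Essential normality also detects distinguished varieties.

\begin{corollary}\label{Converse}
Suppose that every irreducible component of $\cZ(\cI)$ meets $\D^d.$ Then $\cI$ is distinguished if and only if $[\cI^2]^\perp$ is essentially normal.
\end{corollary}

In two variables we can treat all ideals.

\begin{theorem}\label{Bidisc}
Let $d=2$ and $\cI\neq0.$ Let $p$ be the greatest common divisor of the elements of $\cI,$ with all factors $z_j-\zeta,$ $\zeta\in\T,$ removed. Then $[\cI]^\perp\subset\cH_{\vec s}$ is essentially normal if and only if, for every $\zeta\in\T,$ each of the polynomials $p(\cdot,\zeta)$ and $p(\zeta,\cdot)$ has at most one zero in $\D,$ counted with multiplicity.
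\end{theorem}

For $d\geq3$ we do not obtain a classification of the ideals that are not distinguished.

\section{Background}
\subsection{Distinguished varieties}
Put $\E=\{z\in\C:|z|>1\}.$ The following facts are essentially known; see \cite{Knese} for $d=2$ and \cite{BKS} for more variables. We include a proof of the version that we need.

\begin{lemma}\label{Geometry}
Let $\cI$ be a distinguished ideal. Then $\dim\cZ(\cI)\leq1.$ Moreover, for all $i\neq l,$ the ideal $\cI$ contains a nonconstant polynomial $p_{il}(z_i,z_l)$ whose zero set in $\C^2$ lies in $\D^2\cup\T^2\cup\E^2.$
\end{lemma}

\begin{proof}
For $a\in\D,$ the set $\cZ(\cI)\cap\D^d\cap\{z_j=a\}$ is a compact analytic subset of $\D^d,$ hence finite. Therefore each component of $\cZ(\cI)$ is either a point of $\D^d$ or a curve on which no coordinate is constant.

Let $V$ be such a curve and $X$ its compact normalization. The $z_j$ are meromorphic functions on $X.$ Let $\Omega\subset X$ be the open set where all $|z_j|<1.$ Its boundary is nonempty, and all $|z_j|=1$ there. Every punctured neighborhood of a point of $\partial\Omega$ contains points of $\Omega$ and points with $|z_1|>1,$ so $\partial\Omega$ has no isolated points. Thus $V$ shares infinitely many points with its reflection under $z\mapsto(1/\overline{z_1},\ldots,1/\overline{z_d}),$ and the two curves coincide. The reflection lifts to an antiholomorphic involution $\iota$ of $X.$ It fixes the points of $\partial\Omega$ that lie over smooth points of $V,$ and by continuity it fixes all of $\partial\Omega.$

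Near a point of $\partial\Omega,$ choose a coordinate disc in which $\iota$ is complex conjugation. In this disc $\partial\Omega$ lies on the real axis, so one half-disc lies in $\Omega$ and the other in $\iota(\Omega).$ Hence $\overline{\Omega}\cup\iota(\Omega)$ is open and closed, and so it equals $X.$ The image of $X$ under $(z_i,z_l)$ is therefore an algebraic curve whose part in $\C^2$ lies in $\D^2\cup\T^2\cup\E^2.$

For a component that is a point $a\in\D^d,$ we use instead the graph of an automorphism of $\D$ that sends $a_i$ to $a_l.$ The product of the defining polynomials of all these plane curves vanishes on $\cZ(\cI).$ By the Nullstellensatz, a power of it belongs to $\cI.$
\end{proof}

\subsection{Previous results}
Clark \cite{Clark} described the quotients attached to the varieties $B_1(z_1)=\cdots=B_d(z_d),$ where the $B_j$ are finite Blaschke products. In $H^2(\D^2),$ essential normality was characterized for homogeneous ideals by Guo and P. Wang \cite{GW}, and for submodules generated by an inner function by Guo and K. Wang \cite{GKW}. For polynomial ideals, these are cases of Theorem \ref{Bidisc}. In any dimension, P. Wang and Zhao classified the essentially normal homogeneous quotients \cite{WZ2} and proved the following result.

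\begin{theorem}[\cite{WZ1}]
If $\cI$ is homogeneous and distinguished, then the commutators of $H^2(\D^d)\ominus[\cI]$ belong to the ideal $\mathcal{L}^{(1,\infty)},$ and hence to $\mathcal{S}^\gamma$ for all $\gamma>1.$
\end{theorem}

Without homogeneity, Guo, Wang and Zhao \cite{GWZ} studied the conjecture for weighted Bergman modules on the bidisc. They also gave an operator-theoretic characterization of distinguished varieties in $\D^2,$ and Corollary \ref{Converse} is a result of that kind for every $d.$ Wang, Zhao and Zhu \cite{WZZ} proved essential normality for the quotients by finitely generated submodules of $H^2(\D^2)$ that contain a homogeneous distinguished polynomial. To our knowledge, Conjecture 1 was open for nonhomogeneous ideals when $d\geq3,$ and the optimal exponents of Theorem \ref{MainTheorem} are new.

Our method comes from a recent paper of Beslikas, Krajina and Torkinejad Ziarati \cite{BKT} on rational inner functions. They use the absence of poles on the faces of the bidisc, together with Cauchy's inequalities, to show that Taylor coefficients are exponentially small outside a cone. We apply this argument to an approximate inverse of $p_{il}.$ It follows that elements of $Q$ of high order have little mass near the coordinate hyperplanes of $\mathbb{N}_0^d,$ and this mass controls the commutators. The idea of building an approximate inverse from the factorization of a polynomial in one of its variables is taken from work on cyclicity; see \cite{KKRS}.

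\section{Zero-free faces and concentration of coefficients}

Constants may depend on the polynomials involved and on $\vec s,$ but not on the parameters $\lambda,K,L$ below.

\begin{lemma}\label{Inverse}
Let $p(z,w)$ be a polynomial of degree $m\geq1$ in $z,$ with no zeros on $\D\times\T.$ There are $C,c>0$ and $\rho>1$ with the following property. For every large $\lambda$ there is $v\in\C[z,w,w^{-1}]$ such that all exponents of $w$ in $v$ and in
$$e:=1-pv=\sum_{0\leq k\leq C\lambda}e_k(w)z^k$$
lie in $[-\lambda/2,\lambda/2],$ and
$$\sup_{\T}|e_k|\leq\frac{C}{\lambda}\quad\text{for all }k,\qquad \sup_{\T}|e_k|\leq C\rho^{-\lambda}\quad\text{for }k<c\lambda.$$
\end{lemma}

\begin{proof}
By compactness, there are $0<r<1<R$ such that $p$ has no zeros on $\{|z|\leq1/R\}\times\{r\leq|w|\leq1/r\}.$ For $w$ in this annulus, write
$$p(z,w)=p(0,w)\prod_{\nu=1}^m(1-\beta_\nu(w)z).$$
Then $|\beta_\nu(w)|\leq R,$ and $|\beta_\nu(w)|\leq1$ when $w\in\T.$ Choose $c>0$ so small that $R^{2mc}r^{1/4}<1,$ and set
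$$N=\lceil c\lambda\rceil,\qquad \Phi(\xi)=\frac1N\sum_{n=N}^{2N-1}\xi^n,\qquad \Psi(\xi)=\frac{1-\Phi(\xi)}{1-\xi}.$$
The polynomial $\Psi$ has degree less than $2N$ and coefficients in $[0,1].$ Consider
$$u(z,w)=\frac{1}{p(0,w)}\prod_{\nu=1}^m\Psi(\beta_\nu(w)z).$$
The product is symmetric in the $\beta_\nu.$ Hence $u$ is a polynomial in $z,$ of degree less than $2mN,$ whose coefficients are holomorphic near the annulus. Write $u=\sum_{k,\ell}u_{k\ell}z^kw^\ell$ with $\ell\in\mathbb{Z}.$ Cauchy's inequalities on the two boundary circles give
\begin{equation}\label{Cone}
|u_{k\ell}|\lesssim(2N)^mR^{2mN}r^{|\ell|}.
\end{equation}
Let $v$ be the sum of the terms of $u$ with $|\ell|\leq\lambda/4.$ By \eqref{Cone} and the choice of $c,$ the moduli of the coefficients of $u-v$ add up to $O(\rho^{-\lambda})$ for some $\rho>1.$ The claims about degrees and exponents hold once $\lambda$ is large.

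Now $e=(1-pu)+p(u-v),$ and
$$1-pu=1-\prod_{\nu=1}^m\big(1-\Phi(\beta_\nu(w)z)\big).$$
This polynomial in $z$ has no terms of degree less than $N.$ For $w\in\T,$ the coefficient sequence of each $\Phi(\beta_\nu(w)z)$ has $\ell^1$ norm at most $1$ and $\ell^\infty$ norm at most $1/N.$ Expanding the product, we see that every coefficient of $1-pu$ is bounded by $2^m/N.$ Both estimates follow.
\end{proof}

Multiplying by $e$ does not change a polynomial of high order in $w$ modulo $p.$ It does reduce the norm, provided that the degree in $z$ is small.

\begin{proposition}\label{Spreading}
Let $\cI$ be distinguished, $i\neq l,$ and $K,\lambda\geq1.$ Let $h$ be a polynomial all of whose monomials $z^k$ satisfy $k_i<K$ and $k_l\geq\lambda.$ Then there is a polynomial $h'$ with
$$h-h'\in\cI,\qquad\|h'\|^2\lesssim(K/\lambda)^{s_i}\|h\|^2.$$
The monomials of $h'$ satisfy $k_l\geq\lambda/2,$ and $\deg_{z_j}h'\leq\deg_{z_j}h$ for $j\neq i,l.$
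\end{proposition}

\begin{proof}
If $K>\lambda,$ or if $\lambda$ is too small for Lemma \ref{Inverse}, take $h'=h.$ Otherwise, apply that lemma to $p=p_{il},$ with $z=z_i$ and $w=z_l,$ and put $h'=eh.$ Since $vh$ is a polynomial, $h-h'=pvh\in\cI.$ Only the norm estimate remains to be proved.

Let $\phi(z_l)$ be a Laurent polynomial with exponents in $[-\lambda/2,\lambda/2],$ and let $f$ be a polynomial whose exponents of $z_l$ are at least $\lambda.$ We claim that
\begin{equation}\label{Multiplier}
\|\phi f\|\lesssim\sup_{\T}|\phi|\cdot\|f\|.
\end{equation}
Split $f$ into blocks $f^{(n)}$ with $k_l\in[n\lambda,(n+1)\lambda),$ $n\geq1.$ Both $f^{(n)}$ and $\phi f^{(n)}$ have their exponents of $z_l$ in $[(n-\frac12)\lambda,(n+\frac32)\lambda),$ where $\omega_{s_l}\asymp(n\lambda)^{1-s_l}.$ So \eqref{Multiplier} holds for each block, by Parseval's identity. Each integer lies in at most two of these intervals, and the claim follows.

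Put $s=s_i,$ and expand $h=\sum_{k<K}h_kz_i^k$ and $h'=\sum_nh'_nz_i^n,$ where $n\lesssim\lambda.$ By the Cauchy--Schwarz inequality,
$$\Sigma^2:=\Big(\sum_{k<K}\|h_k\|\Big)^2\leq\|h\|^2\sum_{k<K}\frac{1}{\omega_s(k)}\lesssim K^s\|h\|^2.$$
Since $h'_n=\sum_ke_{n-k}h_k,$ Lemma \ref{Inverse} and \eqref{Multiplier} give $\|h'_n\|\lesssim\Sigma/\lambda$ for all $n,$ and $\|h'_n\|\lesssim\rho^{-\lambda}\Sigma$ for $n<c\lambda.$ Therefore
$$\|h'\|^2=\sum_n\omega_s(n)\|h'_n\|^2\lesssim\big(\lambda^2\rho^{-2\lambda}+\lambda\cdot\lambda^{1-s}\cdot\lambda^{-2}\big)\Sigma^2\lesssim\lambda^{-s}K^s\|h\|^2.\qedhere$$
\end{proof}

From now on $\lambda\geq4$ is a power of two, and $K,L$ range over $\{1,2,4,\ldots,\lambda\}.$ For $K<\lambda,$ let $\Pi_{i,K}$ be the orthogonal projection onto the closed span of the monomials with $k_i<K.$ It is convenient to let $\Pi_{i,\lambda}$ be the identity.

\begin{proposition}\label{Concentration}
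Let $Q$ be a quotient module orthogonal to a distinguished ideal $\cI.$ Let $Q_\lambda$ consist of the $g\in Q$ that are orthogonal to all monomials with $\max_jk_j<\lambda.$ Then $Q_\lambda$ has codimension $O(\lambda)$ in $Q,$ and for $g\in Q_\lambda$ and $i\neq j,$
$$\|\Pi_{i,K}g\|^2\lesssim\Big(\frac K\lambda\Big)^{s_i}\|g\|^2,\qquad\|\Pi_{i,K}\Pi_{j,L}g\|^2\lesssim\Big(\frac K\lambda\Big)^{s_i}\Big(\frac L\lambda\Big)^{s_j}\|g\|^2.$$
\end{proposition}

\begin{proof}
The codimension is at most the dimension of the image in $\C[z]/\cI$ of the polynomials of total degree at most $d\lambda.$ This affine Hilbert function is $O(\lambda),$ because $\dim\cZ(\cI)\leq1$; see \cite[Chapter 9]{CLO}.

The first estimate is trivial for $K=\lambda,$ so let $K<\lambda.$ Every monomial occurring in $\Pi_{i,K}g$ has $k_l\geq\lambda$ for some $l\neq i.$ Fix $l.$ For $h$ as in Proposition \ref{Spreading},
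$$|\langle g,h\rangle|=|\langle g,h'\rangle|\lesssim(K/\lambda)^{s_i/2}\|g\|\|h\|.$$
By duality, this bounds the part of $g$ with $k_i<K$ and $k_l\geq\lambda.$ It remains to sum over $l.$

For the second estimate we may assume $K,L<\lambda.$ Now every monomial of $\Pi_{i,K}\Pi_{j,L}g$ has $k_l\geq\lambda$ for some $l\neq i,j.$ We argue in the same way, applying Proposition \ref{Spreading} to the test polynomial twice: first with $(i,l,K,\lambda),$ and then with $(j,l,L,\lambda/2).$
\end{proof}

\begin{remark}
Proposition \ref{Concentration} requires neither finite generation nor any assumption on the singularities of $\cZ(\cI).$ Multiple components, and branches that are tangent to each other on $\T^d,$ are allowed.
\end{remark}

\section{Proof of the main result}

We need one further ingredient, whose proof is a division argument of a standard type.

\begin{lemma}\label{Kernel}
Under the assumptions of Theorem \ref{MainTheorem}, each $\ker S_i$ is finite-dimensional.
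\end{lemma}

\begin{proof}
Take $i=1.$ For $l\geq2,$ put $p_l=p_{1l}$ and $f_l(z_l)=p_l(0,z_l).$ All zeros of $f_l$ lie in $\D.$ Let $\cJ=(p_2,\ldots,p_d),$ so that $\cJ\subset M.$ We first show that
\begin{equation}\label{Below}
\operatorname{dist}(g,[\cJ])\lesssim\operatorname{dist}(z_1g,[\cJ]),\qquad g\in\cH.
\end{equation}

For $a\in\D,$ the map $h\mapsto(h-h|_{z_l=a})/(z_l-a)$ is bounded on $\cH.$ Hence the quotient and the remainder in Euclidean division by $f_l$ are bounded operators. Divide successively by $f_2,\ldots,f_d.$ We find that every $y$ in the ideal $(f_2,\ldots,f_d)$ of $\C[z_2,\ldots,z_d]$ can be written as $y=\sum_lf_lh_l,$ with polynomials $h_l$ satisfying $\|h_l\|\lesssim\|y\|.$

Now let $f\in\cJ$ and $\varepsilon=\|z_1g-f\|.$ Apply the above to $y=f|_{z_1=0},$ which has norm at most $\varepsilon.$ Then $f'=f-\sum_lp_lh_l$ belongs to $\cJ,$ vanishes for $z_1=0,$ and satisfies $\|z_1g-f'\|\lesssim\varepsilon.$ Write $f'=\sum_lp_lv_l,$ so that $\sum_lf_lv_l|_{z_1=0}=0.$ The $f_l$ depend on different variables, so they form a regular sequence. Consequently $v_l|_{z_1=0}=\sum_jv_{lj}f_j,$ with polynomials $v_{lj}=-v_{jl}.$ It follows that
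$$f'=\sum_lp_l\Big(v_l-\sum_jv_{lj}p_j\Big)=z_1f''\quad\text{with }f''\in\cJ.$$
Since $T_1$ is bounded below, $\|g-f''\|\lesssim\varepsilon.$ This proves \eqref{Below}.

By \eqref{Below}, the subspace $z_1M+[\cJ]$ is closed. The quotient $Y=M/(z_1M+[\cJ])$ is annihilated by the ideal $(z_1,f_2,\ldots,f_d),$ which has finite codimension in $\C[z].$ As $M$ is finitely generated, $Y$ has a dense finite-dimensional subspace. So $\dim Y<\infty.$

Finally, if $g\in\ker S_1,$ then $z_1g\in M,$ and this defines a linear map $\ker S_1\to Y.$ Suppose that $z_1g\in z_1g'+[\cJ]$ with $g'\in M.$ Then $g-g'\in[\cJ]$ by \eqref{Below}, and so $g\in M\cap Q=\{0\}.$ The map is therefore injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
For all $i,j,$ including $i=j,$ define self-adjoint operators on $Q$ by
$$A_i=1-S_iS_i^*,\qquad B_{ij}=A_i-S_jA_iS_j^*.$$
Since $S_i$ and $S_j$ commute,
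\begin{equation}\label{Identity}
S_i[S_i^*,S_j]S_j^*=(S_jA_i-A_iS_j)S_j^*=A_iA_j-B_{ij}.
\end{equation}
Because $Q$ is invariant under every $T_j^*,$ the operators $A_i$ and $B_{ij}$ are the compressions to $Q$ of
$$D_i=1-T_iT_i^*\qquad\text{and}\qquad D_{ij}=D_i-T_jD_iT_j^*.$$
The latter are diagonal with respect to the monomials, and $D_{ij}=D_iD_j$ for $i\neq j.$ For $s=s_i$ and $k_i=n\geq2,$ the eigenvalues of $D_i$ and $D_{ii}$ on $z^k$ are, respectively,
$$\frac{s-1}{n+s-1}\qquad\text{and}\qquad\frac{(s-1)(s-2)}{(n+s-1)(n+s-2)}.$$
The first formula also holds for $n=1.$ Hence, as operator inequalities,
$$|D_i|\lesssim\sum_KK^{-1}\Pi_{i,K},\qquad|D_{ii}|\lesssim\sum_KK^{-2}\Pi_{i,K}.$$
If $s_i=1,$ only the term $K=1$ is needed in the first sum. If $s_i=2,$ only the term $K=2$ is needed in the second. In all other cases we use the elementary bound
$$\sum_KK^{-b}(K/\lambda)^s\lesssim\lambda^{-\min(b,s)},\qquad s\neq b.$$
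Put $\sigma_i=\min(1,s_i).$ For unit vectors $g\in Q_\lambda$ and $i\neq j,$ Proposition \ref{Concentration} now yields
$$|\langle A_ig,g\rangle|\lesssim\lambda^{-\sigma_i},\qquad|\langle B_{ii}g,g\rangle|\lesssim\lambda^{-\min(2,s_i)},\qquad|\langle B_{ij}g,g\rangle|\lesssim\lambda^{-\sigma_i-\sigma_j}.$$
An operator on $Q$ differs from its compression to $Q_\lambda$ by an operator of rank $O(\lambda).$ Therefore
\begin{equation}\label{Singular}
\mu_n(A_i)\lesssim n^{-\sigma_i},\qquad\mu_n(B_{ii})\lesssim n^{-\min(2,s_i)},\qquad\mu_n(B_{ij})\lesssim n^{-\sigma_i-\sigma_j}.
\end{equation}

In particular $A_i$ is compact, so $S_i$ has closed range of finite codimension. By Lemma \ref{Kernel}, $S_i$ is Fredholm. We may thus cancel $S_i$ and $S_j^*$ in \eqref{Identity}, modulo operators of finite rank. Since $\mu_n(A_iA_j)\lesssim n^{-\sigma_i-\sigma_j}$ and $2\sigma_i\geq\min(2,s_i),$ both upper bounds of the theorem follow from \eqref{Singular}.

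We turn to optimality. Let $G_n^+$ and $G_n^-$ be the sums of $z^k/\|z^k\|^2$ over all $k$ with $|k|=n$ and with $k_1$ even or odd, respectively. If $f_n$ is the homogeneous part of $f$ of degree $n,$ then
$$\langle f,G_n^\pm\rangle=\tfrac12\big(f_n(1,1,\ldots,1)\pm f_n(-1,1,\ldots,1)\big).$$

First take $\cI=(z_1-z_2,\ldots,z_1-z_d).$ The vectors $G_n=G_n^++G_n^-$ form an orthogonal basis of $[\cI]^\perp.$ They satisfy $S_j^*G_n=G_{n-1}$ and $\|G_n\|^2=1/\omega_a(n),$ where $a=s_1+\cdots+s_d.$ So every $[S_i^*,S_j]$ is diagonal, with eigenvalues $(a-1)/((n+a)(n+a-1))$ for $n\geq1.$ This proves optimality of the first exponent when $s_i\geq2,$ and of the second when $s_i,s_j\geq1.$

It remains to treat the first exponent when, say, $i=1$ and $s=s_1<2.$ Put $t=s_2+\cdots+s_d$ and take $\cI=(z_1^2-z_2^2,z_2-z_3,\ldots,z_2-z_d).$ Then $G_n^\pm\in[\cI]^\perp$ and $S_1^*G_n^\pm=G_{n-1}^\mp.$ The numbers $c_n^\pm=\|G_n^\pm\|^2$ have the generating functions
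$$\sum_nc_n^\pm x^n=\tfrac12\big((1-x)^{-s}\pm(1+x)^{-s}\big)(1-x)^{-t}.$$
Hence $c_n^+\lesssim n^{s+t-1},$ and $\langle B_{11}G_n^+,G_n^+\rangle=c_n^+-2c_{n-1}^-+c_{n-2}^+$ is the coefficient of $x^n$ in
$$\tfrac12(1-x)^{2-s-t}+\tfrac12(1+x)^{2-s}(1-x)^{-t}.$$
The first term contributes $O(n^{s+t-3})=o(n^{t-1}).$ The coefficients of $(1+x)^{2-s}$ are $O(n^{s-3})$ and have sum $2^{2-s}.$ Splitting the convolution at $n/2,$ we see that the second term contributes $(2^{1-s}/\Gamma(t)+o(1))\,n^{t-1}.$ Since $B_{11}$ preserves the degree, it follows that $\mu_n(B_{11})\gtrsim n^{-s}.$ On the other hand, $\mu_n(A_1^2)\lesssim n^{-2\sigma_1}=o(n^{-s}).$ By \eqref{Identity}, we conclude that $\mu_n([S_1^*,S_1])\gtrsim n^{-s}.$
\end{proof}

\section{Varieties that are not distinguished}

For $b\in\D,$ let $\kappa_b(z_1)=(1-\overline{b}z_1)^{-s_1}.$ Put $\kappa_{b,c}=(\kappa_b-\kappa_c)/(\overline{b}-\overline{c}),$ interpreted as a derivative when $b=c.$ For $w\in\D^{d-1},$ let $\eta_w$ be the normalized reproducing kernel in the remaining variables.

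\begin{lemma}\label{Obstruction}
Let $b_n\to b$ and $c_n\to c,$ with $b,c\in\D,$ and let $w_n\in\D^{d-1}$ tend to $\partial\D^{d-1}.$ If a quotient module $Q$ contains all the vectors $x_n=\kappa_{b_n}\otimes\eta_{w_n}$ and $y_n=\kappa_{b_n,c_n}\otimes\eta_{w_n},$ then $[S_1^*,S_1]$ is not compact.
\end{lemma}

\begin{proof}
The $x_n$ tend weakly to zero, and $(S_1-b_n)^*x_n=0.$ If the commutator were compact, we would have $\|(S_1-b_n)x_n\|^2=\langle[S_1^*,S_1]x_n,x_n\rangle\to0.$ The $y_n$ are bounded and $(S_1-b_n)^*y_n=\kappa_{c_n}\otimes\eta_{w_n}.$ Hence
$$(1-b_n\overline{c_n})^{-s_1}=\langle(S_1-b_n)^*y_n,x_n\rangle=\langle y_n,(S_1-b_n)x_n\rangle\to0,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Converse}]
If $\cI$ is distinguished, so is $\cI^2,$ and Theorem \ref{MainTheorem} applies. Otherwise, after relabeling the variables, there are points $(b_n,w_n)\in\cZ(\cI)\cap\D^d$ with $b_n\to b\in\D$ and $w_n\to\partial\D^{d-1}.$ The elements of $\cI^2$ vanish to second order at these points, so Lemma \ref{Obstruction} applies with $c_n=b_n.$
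\end{proof}

\begin{proof}[Proof of Theorem \ref{Bidisc}]
In one variable, evaluation at $a$ is unbounded on $\cH_s$ when $|a|\geq1,$ so $(T-a)^*$ is injective for such $a.$ Thus, for a polynomial $q\neq0,$ the dimension of $\ker q(T)^*$ is the number of zeros of $q$ in $\D.$ It also follows that the factors $z_j-\zeta$ are cyclic, so removing them does not change the submodule generated by a polynomial. The ideal $\cI$ is the product of its greatest common divisor and an ideal of finite codimension. Therefore $[\cI]$ has finite codimension in $[p],$ and we may assume that $Q=[p]^\perp.$ Note that for $\zeta\in\T$ neither $p(\cdot,\zeta)$ nor $p(\zeta,\cdot)$ vanishes identically.

Suppose that $p(\cdot,\zeta)$ has two zeros $b,c\in\D,$ possibly equal. Take $w_n\to\zeta$ in $\D.$ By Hurwitz's theorem, $p(\cdot,w_n)$ has two zeros $b_n\to b$ and $c_n\to c,$ counted with multiplicity. Lemma \ref{Obstruction} shows that $Q$ is not essentially normal. The other variable is symmetric.

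Conversely, assume the condition on the zeros. We first show that the essential spectrum of $S_1$ has area zero. The spectrum lies in $\overline{\D}.$ The set of $a\in\D$ for which $p(a,\cdot)$ has a zero on $\T$ is semialgebraic of dimension at most one. Fix $a\in\D$ outside this set. Given $g\in\cH$ and a polynomial $u,$ put $\varepsilon=\|(z_1-a)g-pu\|.$ Evaluation at $z_1=a$ is bounded, and multiplication by $p(a,\cdot)$ is bounded below. Hence $\|u(a,\cdot)\|\lesssim\varepsilon.$ Writing $u-u(a,\cdot)=(z_1-a)u',$ we get
$$\|g-pu'\|\lesssim\|(z_1-a)(g-pu')\|\lesssim\varepsilon.$$
So $S_1-a$ is bounded below. Moreover, $\ker(S_1-a)^*=\kappa_a\otimes\ker p(a,T_2)^*$ is finite-dimensional. Thus $S_1-a$ is Fredholm. The same argument applies to $S_2.$

Let $\pi$ be a unital representation of $B(\cH)$ on a Hilbert space $\cK$ whose kernel is the ideal of compact operators, and put $t_j=\pi(T_j).$ Let $\cK_1$ be the closed span of the ranges of the operators $\pi(F\otimes1),$ with $F$ compact on $\cH_{s_1}.$ Define $\cK_2$ in the same way from the operators $\pi(1\otimes F).$ These subspaces reduce $t_1$ and $t_2.$ They are orthogonal, because a tensor product of compact operators is compact. Let $\cK_0=(\cK_1\oplus\cK_2)^\perp.$

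The shift on $\cH_s$ is unitary modulo compact operators, so $t_j$ is unitary on $\cK_j^\perp.$ A nondegenerate representation of the compact operators is a multiple of the identity representation. Together with the spectral theorem for $t_2,$ this identifies $\cK_1$ with a space $L^2(\mu;\cH_{s_1}),$ on which $t_1$ acts pointwise as the shift and $t_2$ is multiplication by a unimodular function $\zeta(x).$

Consider $\mathcal{N}=\ker p(t_1,t_2)^*,$ which is the orthogonal sum of its intersections with $\cK_0,$ $\cK_1$ and $\cK_2.$ The first intersection reduces the unitaries $t_1$ and $t_2.$ The second consists of the functions $g$ with $g(x)\in\ker p(T_1,\zeta(x))^*$ almost everywhere. By hypothesis, this kernel is zero or is spanned by $\kappa_{a(x)},$ where $a(x)$ is the only zero of $p(\cdot,\zeta(x))$ in $\D.$ So on $\mathcal{N}\cap\cK_1$ the operators $t_1^*$ and $t_2^*$ are the multiplications by the scalar functions $\overline{a(x)}$ and $\overline{\zeta(x)},$ and they are normal. The third intersection is symmetric. Hence $t_1^*|_{\mathcal{N}}$ and $t_2^*|_{\mathcal{N}}$ are normal.

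The range of $\pi(P_Q)$ lies in $\mathcal{N}$ and is invariant under each $t_j^*.$ The restriction of $t_j^*$ to this range represents the class of $S_j^*$ in the Calkin algebra of $Q.$ It is subnormal, and its spectrum has area zero. By Putnam's theorem \cite{Putnam}, a hyponormal operator whose spectrum has area zero is normal. Thus $[S_1^*,S_1]$ and $[S_2^*,S_2]$ are compact. By Fuglede's theorem, so are the cross commutators.
\end{proof}

\section{AI disclosure}
This paper, including its proofs, was written by an AI system. Apart from \cite{BKT} and \cite{KKRS}, the accounts of earlier work were not rechecked against the original papers. No result quoted in Section 2.2 is used in a proof.

\end{document}
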